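\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cB}{\overline{B}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[The even capillary $L_p$-Minkowski problem]{A short solution of the even capillary $L_p$-Minkowski problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Hu and Ivaki that the even capillary $L_p$-Minkowski problem has a smooth solution for $-n<p<1$ and $\theta\in(0,\frac{\pi}{2})$. After moving the problem to a Euclidean ball, we bound all even solutions by means of a Pohozaev identity and obtain existence from the degree mod $2$. The proof uses neither the solution of the capillary Minkowski problem nor the Minkowski or Blaschke--Santal\'o inequalities, and it applies unchanged for $-n<p<n$.
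\end{abstract}

\maketitle

\section{Introduction}

Let $n\geq2$, let $E_1,\dots,E_n$ be the standard basis of $\bbR^n$, and put $\bbR^n_+=\{x_n>0\}$. Consider a smooth, compact, connected, embedded hypersurface $\Sigma$ with interior in $\bbR^n_+$ and boundary in $\partial\bbR^n_+$. It is a \emph{strictly convex capillary hypersurface} with contact angle $\theta$ if it bounds a convex body together with $\partial\bbR^n_+$, its second fundamental form is positive definite, and its outer unit normal $\nu$ satisfies $\ip{\nu}{E_n}=\cos\theta$ on $\partial\Sigma$. The map $\tilde\nu=\nu-\cos\theta E_n$ then identifies $\Sigma$ with the cap
\[
\cC_\theta=\{\zeta\in\overline{\bbR^n_+}:|\zeta+\cos\theta E_n|=1\}.
\]
The capillary support function of $\Sigma$ is $s(\zeta)=\ip{\tilde\nu^{-1}(\zeta)}{\zeta+\cos\theta E_n}$, and $\cK$ denotes its Gauss curvature. A function on $\cC_\theta$ is \emph{even} if it is invariant under $(\zeta',\zeta_n)\mapsto(-\zeta',\zeta_n)$, and $\Sigma$ is even if $s$ is.

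The $L_p$-Minkowski problem for closed hypersurfaces was posed by Lutwak \cite{Lut93}; for $p<1$ see Chou and Wang \cite{CW06}. Its capillary version was solved by Mei, Wang and Weng for $p=1$ \cite{MWW25a} and for $p>1$ \cite{MWW25b}, with even data when $1<p<n$. The range $-n<p<1$ of the following theorem is the main result of Hu and Ivaki \cite[Thm.~1.2]{HI25}.

\begin{thm}\label{main}
Let $\theta\in(0,\frac{\pi}{2})$ and $-n<p<n$. For every positive even $\phi\in C^\infty(\cC_\theta)$ there is an even, smooth, strictly convex capillary hypersurface with contact angle $\theta$ such that
\begin{equation}\label{geom}
\frac{s^{1-p}}{\cK\circ\tilde\nu^{-1}}=\phi .
\end{equation}
\end{thm}

The proof in \cite{HI25} iterates a curvature image operator. It rests on the existence theorem of \cite{MWW25a}, the capillary Minkowski inequality with its equality case, the Blaschke--Santal\'o inequality, and a recursive $C^2$ estimate. A second proof, by a Gauss curvature flow, was given by Hu, Hu and Ivaki \cite{HHI25}; see also \cite{HHY26b} for $p\geq0$. It takes its $C^0$ estimate for $p<0$ from \cite{HI25}, and it needs upper and lower bounds on $\cK$ along the flow before the $C^2$ estimate. Both proofs control only hypersurfaces on which a monotone functional is bounded.

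Here we bound \emph{all} even solutions, so that no functional, iteration or flow is needed. The key step is Lemma~\ref{C0}. Degree theory, which has been used for $p>1$ (see, e.g., \cite{HHY26a}), was set aside in \cite{HI25} for lack of uniqueness results. We need uniqueness only for $p=1$ and for the datum whose solution is a paraboloid, and there it follows from the two identities that give the $C^2$ estimate. The only substantial results we quote are Schauder theory and the $C^{2,\alpha}$ estimate of Lieberman and Trudinger, which the earlier proofs also require.

Several ingredients are borrowed. We work in gnomonic coordinates, as in \cite[Sec.~2]{HHY26a}. They lead to a problem of the type studied in \cite{LTU86}, but with the opposite sign in the boundary condition; the same boundary condition appears in \cite{CTY24,CF25}. Identity \eqref{poh} is of Pohozaev type and is a relative of the obstruction found in \cite{CW06} for $p=-n$. In the $C^2$ estimate, the interior inequality is that of Aubin and Yau \cite{Aub78,Yau78}, and the boundary identity is a flat form of the computation in \cite[Lem.~4.9]{HIS25}, \cite{HI25} and \cite{HHI25}. The degree mod $2$ for Fredholm maps is due to Smale \cite{Sma65}.

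\section{Capillary support functions on the ball}

Put $d=n-1$. Let $B$ be the open unit ball of $\bbR^d$ and $\mu(y)=y$ its outer normal. Subscripts on functions denote derivatives. For a unit vector $e$ we write $y_e=\ip{y}{e}$, and $h_L(y)=\max_{x\in L}\ip{x}{y}$ is the support function of a compact convex set $L$.

\begin{defn}
A function $v\in C^\infty(\cB)$ is \emph{admissible} if it is positive and even, $D^2v>0$ on $\cB$, and $v_\mu=v$ on $\partial B$. For such $v$ we set
\[
z=v-\ip{y}{Dv},\qquad \Omega=Dv(\cB),\qquad m=\min v=v(0),\qquad M=\max v .
\]
\end{defn}

Given $p\in\bbR$ and a positive even $g\in C^\infty(\cB)$, we look for an admissible solution of
\begin{equation}\label{MA}
\det D^2v=g\,v^{p-1}.
\end{equation}

\begin{lemma}\label{basic}
Let $v$ be admissible.
\begin{enumerate}
\item $Dz=-D^2v\,y$. Moreover, $0<z\leq m$ in $B$ and $z=0$ on $\partial B$.
\item $\Omega$ is an origin-symmetric convex body, $m\cB\subset\Omega\subset M\cB$, and $h_\Omega\leq v\leq h_\Omega+m$.
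\item There is a unit vector $e$ with $Me\in\Omega$. In particular, $v\geq M|y_e|$.
\end{enumerate}
\end{lemma}

\begin{proof}
The formula for $Dz$ shows that $z$ decreases strictly along each radius, from $z(0)=m$ to the boundary value $v-v_\mu=0$. This is (1). Next we claim that
\begin{equation}\label{Omega}
\Omega=\{x\in\bbR^d:\ip{x}{y}\leq v(y)\text{ for all }y\in\cB\}.
\end{equation}
If $x=Dv(y')$, convexity gives $v(y)\geq z(y')+\ip{x}{y}\geq\ip{x}{y}$. Conversely, let $x$ lie in the right-hand side and let $0<t<1$. The function $v-t\ip{x}{\cdot}$ has outer normal derivative at least $(1-t)v>0$, so it has an interior minimum. Thus $tx\in\Omega$, and $x\in\Omega$ since $\Omega$ is closed.

Now (2) follows from \eqref{Omega} and $v=\ip{y}{Dv}+z$. For (3), choose $e\in\partial B$ with $v(e)=M$. Then $\ip{e}{Dv(e)}=M\geq|Dv(e)|$, so $Dv(e)=Me$.
\end{proof}

\begin{lemma}\label{dictionary}
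Put $a=\tan\theta$, $\rho=\sqrt{1+a^2|y|^2}$ and $\zeta(y)=\rho^{-1}(ay,1)-\cos\theta E_n$. If $v$ is an admissible solution of \eqref{MA} with
\begin{equation}\label{g}
g=a^{2d}\rho^{-n-p}\,\phi\circ\zeta,
\end{equation}
then $X=(a^{-1}Dv,z)$ parametrizes an even, smooth, strictly convex capillary hypersurface with contact angle $\theta$ that satisfies \eqref{geom}.
\end{lemma}

\begin{proof}
The maps $\zeta:\cB\to\cC_\theta$ and $Dv:\cB\to\Omega$ are diffeomorphisms. By Lemma~\ref{basic}, $X(\cB)$ is the graph over the convex body $a^{-1}\Omega$ of a smooth function $\eta$ that is positive inside and zero on the boundary. Differentiating $\eta(a^{-1}Dv)=z$, we find at the point $a^{-1}Dv(y)$ that
\[
D\eta=-ay,\qquad D^2\eta=-a^2(D^2v)^{-1}<0 .
\]
So the graph is strictly convex, with outer normal $\nu=\rho^{-1}(ay,1)$. On $\partial B$ we have $\ip{\nu}{E_n}=\rho^{-1}=\cos\theta$. Finally, $\tilde\nu\circ X=\zeta$ and
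\[
s\circ\zeta=\ip{X}{\nu}=\frac v\rho,\qquad
\cK\circ X=\frac{\det(-D^2\eta)}{\rho^{d+2}}=\frac{a^{2d}}{\rho^{n+1}\det D^2v}.
\]
Hence $s$ is even, and \eqref{MA} and \eqref{g} give \eqref{geom}.
\end{proof}

\begin{lemma}\label{identities}
Let $p\in\bbR$ and let $v$ be an admissible solution of \eqref{MA}. Then
\begin{equation}\label{vol}
\int_Bg\,v^p=n\int_B\frac zv\,g\,v^p,
\end{equation}
and for every unit vector $e$,
\begin{equation}\label{poh}
\Big(1+\frac pn\Big)\int_Bg\,v^p=\int_{\partial B}y_e^2\,g\,v^p-\int_By_e\,g_e\,v^p .
\end{equation}
\end{lemma}

\begin{proof}
Let $f=\det D^2v$. The cofactor matrix $U=f(D^2v)^{-1}$ is divergence free and $U\,Dz=-fy$, so
\[
\operatorname{div}(z\,v_e\,Ue)=zf-y_ev_ef .
\]
Since $z=0$ on $\partial B$, we get $\int_By_ev_ef=\int_Bzf$. Summing over an orthonormal basis gives $\int_B(v-z)f=d\int_Bzf$, which is \eqref{vol}. It follows that $\int_By_ev_ef=\frac1n\int_Bgv^p$, and \eqref{poh} is obtained by integrating
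\[
\operatorname{div}(g\,v^py_e\,e)=g\,v^p+y_e\,g_e\,v^p+p\,y_ev_ef. \qedhere
\]
\end{proof}

In Lemmas~\ref{C0} and~\ref{C2} we assume that $p$ lies in a compact interval $I\subset(-n,n)$ and that $\|\log g\|_{C^2(\cB)}\leq A$. Positive constants $c,C$ depend only on $n$, $I$ and $A$.

The idea of the $C^0$ estimate is as follows. If $m/M$ is small, then $z/v$ is small outside the thin slab where $y_e$ is small, so by \eqref{vol} a definite part of the mass of $v^p$ lies in that slab. Identity \eqref{poh} prevents this.

\begin{lemma}\label{C0}
Every admissible solution of \eqref{MA} satisfies $c\leq v\leq C$ and $|Dv|\leq C$.
\end{lemma}

\begin{proof}
Put $w=v/M$. With $e$ as in Lemma~\ref{basic}(3), we have $|y_e|\leq w\leq1$.

\emph{Step 1: $c\leq\int_Bw^p\leq C$.} The lower bound follows from $w^p\geq|y_e|^n$, and the upper bound is trivial for $p\geq0$. Let $p<0$. Then $w^p$ decreases along each radius, so $\int_{\partial B}y_e^2w^p\leq(d+2)\int_By_e^2w^p$. As $1+\frac pn\geq c$, identity \eqref{poh} yields, for every $\delta\in(0,1)$,
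\[
\int_Bw^p\leq C\int_B|y_e|\,w^p\leq C\delta\int_Bw^p+C\delta^{-n}.
\]
Here we used $w^p\leq\delta^{-n}$ on $\{|y_e|\geq\delta\}$. Now take $\delta$ small.

\emph{Step 2: $M\leq Cm$.} Otherwise there are solutions $v_j$, with data $p_j$ and $g_j$, such that $m_j/M_j\to0$; in this step $j$ is a sequence index. After passing to a subsequence, $p_j\to p$, and $\Omega_j/M_j$ converges in the Hausdorff distance to an origin-symmetric convex set $L\subset\cB$ containing a unit vector. Let $k=\dim L\geq1$, and let $P$ be the orthogonal projection onto the span of $L$. Recall that $\int_B|Py|^r\,dy$ is finite exactly when $r>-k$.

By Lemma~\ref{basic}(2), $w_j\to h_L$ uniformly, and $0<h_L(y)\leq|Py|$ almost everywhere. Step~1 and Fatou's lemma give $\int_Bh_L^p<\infty$. Therefore $p>-k$, and we can fix
\[
-k<r<\min\{p,0\},\qquad 0<\varepsilon<\min\{1,p-r\}.
\]
Choose $k$ linearly independent points of $L$ and approximate them by points $x_j^1,\dots,x_j^k\in\Omega_j/M_j$. If $P_j$ is the orthogonal projection onto the span of these, then for large $j$
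\[
w_j(y)\geq\max_i|\ip{x^i_j}{y}|\geq\kappa\,|P_jy|
\]
with $\kappa>0$ independent of $j$. By rotation invariance, $\int_Bw_j^r\leq\kappa^r\int_B|Py|^r<\infty$. Since $z_j/v_j\leq m_j/v_j\leq(m_j/v_j)^\varepsilon$ and $p_j-\varepsilon\geq r$ for large $j$, identity \eqref{vol} gives
\[
\int_Bw_j^{p_j}\leq C\Big(\frac{m_j}{M_j}\Big)^{\varepsilon}\int_Bw_j^{p_j-\varepsilon}\leq C\Big(\frac{m_j}{M_j}\Big)^{\varepsilon}\int_Bw_j^r\longrightarrow0 .
\]
This contradicts Step~1.

\emph{Step 3.} By Lemma~\ref{basic}(2), $|\Omega|=\int_Bgv^{p-1}$ lies between $m^d|B|$ and $M^d|B|$. With Step~2, this gives $c\leq M^{n-p}\leq C$. Hence $c\leq m\leq M\leq C$, and $|Dv|\leq M$ because $\Omega\subset M\cB$.
\end{proof}

\section{A degree argument}

For admissible $v$, let $(v^{ij})=(D^2v)^{-1}$, let $\lambda_1,\dots,\lambda_d$ be the eigenvalues of $D^2v$, and put
\[
\psi=\log\det D^2v,\qquad\sigma=\Delta v=\sum_i\lambda_i,\qquad\tau=\sum_i\lambda_i^{-1}.
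\]
Pointwise computations are made in orthonormal coordinates that diagonalize $D^2v$ at the point in question.

\begin{lemma}
If $v$ is admissible, then
\begin{align}
v^{ij}\sigma_{ij}&=\Delta\psi+\sum_{i,j,k}\frac{v_{ijk}^2}{\lambda_i\lambda_j}&&\text{in }B,\label{int}\\
\sigma_\mu&=\lambda\psi_\mu-\sum_i\frac{(\lambda-\lambda_i)^2}{\lambda_i}&&\text{on }\partial B,\label{bdy}
\end{align}
where $\lambda=D^2v(\mu,\mu)$.
\end{lemma}

\begin{proof}
Differentiating $\psi_k=v^{ij}v_{ijk}$ once more gives \eqref{int}. On $\partial B$ we have $z=0$, so $Dz=-D^2v\,\mu$ is normal and $\mu$ is an eigenvector of $D^2v$. Take $\mu$ as the last coordinate direction, so that $\lambda_d=\lambda$. For $i<d$, differentiating $z=0$ twice along a great circle gives $z_{ii}=z_\mu=-\lambda$. On the other hand, $z_{ii}=-\lambda_i-v_{ii\mu}$. Thus $v_{ii\mu}=\lambda-\lambda_i$ for $i<d$, and
\[
\sigma_\mu-\lambda\psi_\mu=\sum_{i<d}\Big(1-\frac{\lambda}{\lambda_i}\Big)v_{ii\mu}=-\sum_{i<d}\frac{(\lambda-\lambda_i)^2}{\lambda_i}. \qedhere
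\]
\end{proof}

\begin{lemma}\label{C2}
Every admissible solution of \eqref{MA} satisfies $c\leq\lambda_i\leq C$ for all $i$.
\end{lemma}

\begin{proof}
Here $\psi=\log g+(p-1)\log v$. By Lemma~\ref{C0}, $|\psi|+|D\psi|\leq C$ and $|\Delta\psi|\leq C(1+\sigma)$. The arithmetic-geometric mean inequality gives $\sigma,\tau\geq c$. As the determinant is bounded below, it suffices to bound $\sigma$ at a maximum point of
\[
Q=\log\sigma+\tfrac14|y|^2 .
\]

Suppose this point lies on $\partial B$. Expanding the squares in \eqref{bdy}, we get
\[
\sigma_\mu+\sigma=(\psi_\mu+2d)\lambda-\tau\lambda^2\leq C\lambda-c\lambda^2\leq C .
\]
Hence $0\leq Q_\mu\leq C/\sigma-\frac12$, and $\sigma\leq C$.

Suppose it lies in $B$. The Cauchy--Schwarz inequality gives $\sigma_i^2\leq\sigma\sum_jv_{ijj}^2/\lambda_j$, so \eqref{int} implies $v^{ij}(\log\sigma)_{ij}\geq\Delta\psi/\sigma\geq-C$. Hence $0\geq v^{ij}Q_{ij}\geq\frac12\tau-C$, and all $\lambda_i$ are bounded below at this point. As the determinant is bounded above, $\sigma\leq C$.
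\end{proof}

\begin{lemma}\label{start}
The only admissible solution of $\det D^2v=1$ is $v_0=\frac12(1+|y|^2)$. Moreover, the only even $\xi\in C^2(\cB)$ with $\Delta\xi=0$ in $B$ and $\xi_\mu=\xi$ on $\partial B$ is $\xi=0$.
\end{lemma}

\begin{proof}
Since $\psi=0$, we have $v^{ij}\sigma_{ij}\geq0$ in $B$ and $\sigma_\mu\leq0$ on $\partial B$. By the strong maximum principle and Hopf's lemma, $\sigma$ is constant. Then \eqref{int} shows that $D^2v$ is constant, and \eqref{bdy} shows that its eigenvalues are equal, hence equal to $1$. Evenness and the boundary condition give $v=v_0$.

The function $\ip{y}{D\xi}-\xi$ is harmonic and vanishes on $\partial B$, so it vanishes in $B$. Thus $\xi$ is one-homogeneous and smooth at the origin, hence linear. Being even, it is zero.
\end{proof}

The next lemma is the homotopy invariance of the degree mod $2$ \cite{Sma65}. We include its standard proof.

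\begin{lemma}\label{degree}
Let $\cX,\cY$ be Banach spaces and $\cO\subset\cX$ an open set. Let $F:[0,1]\times\cO\to\cY$ be smooth, with $\partial_vF$ Fredholm of index zero everywhere and $Z=F^{-1}(0)$ compact. If $F(0,\cdot)$ has exactly one zero, and $\partial_vF$ is invertible there, then $F(1,\cdot)$ has a zero.
\end{lemma}

\begin{proof}
Since $Z$ is compact and surjectivity is an open condition, there are a finite-dimensional subspace $V\subset\cY$ and an open neighborhood $W$ of $Z$ on which $V+\operatorname{im}\partial_vF=\cY$. Then $N=W\cap F^{-1}(V)$ is a manifold of dimension $\dim V+1$, with boundary $N\cap\{t=0,1\}$. Let $N_0$ be a relatively compact open neighborhood of $Z$ in $N$.

Suppose $F(1,\cdot)$ has no zero. For small $b\in V$, the compact set $\overline{N_0}\cap F^{-1}(b)$ is close to $Z$. So it lies in $N_0$, misses $\{t=1\}$, and, by the inverse function theorem, meets $\{t=0\}$ exactly once. By Sard's theorem, we can take $b$ to be a regular value of $F:N_0\to V$ and of its restriction to the boundary. We obtain a compact one-dimensional manifold with exactly one boundary point, which is impossible.
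\end{proof}

Fix $\alpha\in(0,1)$. We use two facts from elliptic theory, both elementary when $d=1$.
\begin{enumerate}
\item[(E1)] If $(a^{ij})\in C^\alpha(\cB)$ is positive definite, then $\xi\mapsto(a^{ij}\xi_{ij},\,\xi_\mu+\xi)$ is an isomorphism from $C^{2,\alpha}(\cB)$ onto $C^\alpha(\cB)\times C^{1,\alpha}(\partial B)$; see \cite[Thm.~6.31]{GT01}.
\item[(E2)] Let $\Psi$ be smooth on $\cB\times(0,\infty)$. Suppose $v\in C^{2,\alpha}(\cB)$ solves $\log\det D^2v=\Psi(y,v)$, with $v_\mu=v$ on $\partial B$, $|Dv|\leq\Lambda$, and $v,\lambda_1,\dots,\lambda_d\in[\Lambda^{-1},\Lambda]$. Then $v\in C^\infty(\cB)$, and each norm $\|v\|_{C^\ell(\cB)}$ is bounded in terms of $n$, $\ell$, $\Lambda$ and bounds for $\Psi$ and its derivatives on $\cB\times[\Lambda^{-1},\Lambda]$. This is the $C^{2,\alpha}$ estimate of \cite{LT86} for concave uniformly elliptic equations, combined with Schauder theory \cite{ADN59,GT01}.
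\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{main}]
Define $g$ by \eqref{g}; it is smooth, positive and even. Let $\cX$ and $\cY$ be the subspaces of even elements of $C^{2,\alpha}(\cB)$ and of $C^\alpha(\cB)\times C^{1,\alpha}(\partial B)$, respectively. Put $\cO=\{v\in\cX:v>0,\ D^2v>0\text{ on }\cB\}$ and
\[
F(t,v)=\big(\log\det D^2v-t\log g-t(p-1)\log v,\ v_\mu-v\big).
\]
The operator in (E1) with $a^{ij}=v^{ij}$ commutes with $y\mapsto-y$, so it is an isomorphism from $\cX$ onto $\cY$. It differs from $\partial_vF$ by compact terms of order zero. Hence $\partial_vF$ is Fredholm of index zero.

By (E2), the zeros of $F(t,\cdot)$ are smooth. They are therefore the admissible solutions of \eqref{MA} with $g^t$ and $1+t(p-1)$ in place of $g$ and $p$. These exponents lie in the closed interval with endpoints $1$ and $p$, which is contained in $(-n,n)$. By Lemmas~\ref{C0} and~\ref{C2} and by (E2), the zeros are uniformly bounded in $C^3(\cB)$, with $v\geq c$ and $\lambda_i\geq c$. Thus $F^{-1}(0)$ is a compact subset of $[0,1]\times\cO$.

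By Lemma~\ref{start}, $v_0$ is the only zero of $F(0,\cdot)$, and $\partial_vF(0,v_0)\xi=(\Delta\xi,\xi_\mu-\xi)$ is injective, hence invertible. Lemma~\ref{degree} gives a zero of $F(1,\cdot)$, and Lemma~\ref{dictionary} turns it into the required hypersurface.
\end{proof}

\begin{rem}
The condition $p>-n$ cannot be dropped. An even solution of \eqref{geom} gives the admissible solution $v=\rho\,s\circ\zeta$ of \eqref{MA}, by reversing the computation in Lemma~\ref{dictionary}. For $\phi(\zeta)=(\zeta_n+\cos\theta)^{-n-p}$ the function $g$ is constant, so the right-hand side of \eqref{poh} is positive. This forces $p>-n$.
\end{rem}

\begin{thebibliography}{MWW25b}

\bibitem[ADN59]{ADN59} S. Agmon, A. Douglis, L. Nirenberg, \emph{Estimates near the boundary for solutions of elliptic partial differential equations satisfying general boundary conditions. I}, Comm. Pure Appl. Math. \textbf{12} (1959), 623--727.

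\bibitem[Aub78]{Aub78} T. Aubin, \emph{\'Equations du type Monge--Amp\`ere sur les vari\'et\'es k\"ahl\'eriennes compactes}, Bull. Sci. Math. (2) \textbf{102} (1978), 63--95.

\bibitem[CW06]{CW06} K.-S. Chou, X.-J. Wang, \emph{The $L_p$-Minkowski problem and the Minkowski problem in centroaffine geometry}, Adv. Math. \textbf{205} (2006), 33--83.

\bibitem[CF25]{CF25} T. C. Collins, B. Firester, \emph{On a general class of free boundary Monge--Amp\`ere equations}, arXiv:2508.05551.

\bibitem[CTY24]{CTY24} T. C. Collins, F. Tong, S.-T. Yau, \emph{A free boundary Monge--Amp\`ere equation and applications to complete Calabi--Yau metrics}, arXiv:2402.10111.

\bibitem[GT01]{GT01} D. Gilbarg, N. S. Trudinger, \emph{Elliptic partial differential equations of second order}, Classics in Mathematics, Springer, 2001.

\bibitem[HHI25]{HHI25} J. Hu, Y. Hu, M. N. Ivaki, \emph{Capillary $L_p$ Minkowski flows}, arXiv:2509.06110.

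\bibitem[HHY26a]{HHY26a} J. Hu, Y. Hu, B. Yang, \emph{Capillary John ellipsoid theorem with applications to capillary curvature problems}, arXiv:2603.27252.

\bibitem[HHY26b]{HHY26b} J. Hu, Y. Hu, B. Yang, \emph{Capillary $L_p$ dual Minkowski flow}, arXiv:2611.02732.

\bibitem[HI25]{HI25} Y. Hu, M. N. Ivaki, \emph{Capillary curvature images}, arXiv:2505.12921.

\bibitem[HIS25]{HIS25} Y. Hu, M. N. Ivaki, J. Scheuer, \emph{Capillary Christoffel--Minkowski problem}, arXiv:2504.09320.

\bibitem[LT86]{LT86} G. M. Lieberman, N. S. Trudinger, \emph{Nonlinear oblique boundary value problems for nonlinear elliptic equations}, Trans. Amer. Math. Soc. \textbf{295} (1986), 509--546.

\bibitem[LTU86]{LTU86} P.-L. Lions, N. S. Trudinger, J. I. E. Urbas, \emph{The Neumann problem for equations of Monge--Amp\`ere type}, Comm. Pure Appl. Math. \textbf{39} (1986), 539--563.

\bibitem[Lut93]{Lut93} E. Lutwak, \emph{The Brunn--Minkowski--Firey theory. I. Mixed volumes and the Minkowski problem}, J. Differential Geom. \textbf{38} (1993), 131--150.

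\bibitem[MWW25a]{MWW25a} X. Mei, G. Wang, L. Weng, \emph{The capillary Minkowski problem}, Adv. Math. \textbf{469} (2025), 110230.

\bibitem[MWW25b]{MWW25b} X. Mei, G. Wang, L. Weng, \emph{The capillary $L_p$-Minkowski problem}, arXiv:2505.07746.

\bibitem[Sma65]{Sma65} S. Smale, \emph{An infinite dimensional version of Sard's theorem}, Amer. J. Math. \textbf{87} (1965), 861--866.

\bibitem[Yau78]{Yau78} S.-T. Yau, \emph{On the Ricci curvature of a compact K\"ahler manifold and the complex Monge--Amp\`ere equation. I}, Comm. Pure Appl. Math. \textbf{31} (1978), 339--411.

\end{thebibliography}

\end{document}
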